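\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Minimax Rates for Regression under Nonlinear Physics:\\ Conservation Laws, Navier--Stokes and Rough Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many equations used as priors in physics-informed learning are nonlinear, but minimax rates under modeling error have only been available for linear equations with constant coefficients.
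We establish such rates for the incompressible Navier--Stokes and Euler equations, for all symmetrizable systems of conservation laws, and for a class of scalar equations containing Burgers, Allen--Cahn and Kardar--Parisi--Zhang.
Initial data, boundary data and pressure are unknown.
For smooth targets, one formula gives the risk as a function of the sample size, the modeling error and the viscosity, up to a logarithm in one term.
For rough targets, the nonlinearity changes the answer.
On H\"older balls of order $s<1$ in $d$ space-time variables, the fluid equations and the conservation laws allow learning at the rate of the fractional dimension $d-s$.
For the Euler equations we prove that this exponent is optimal, so that the expected dimension $d-1$ cannot be reached.
In three space dimensions this holds for exact solutions and every $s<1/3$; the dimension tends to $11/3$ at the regularity of turbulence.
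In two space dimensions it holds for every $s<1$ and every polynomially small modeling error.
\end{abstract}

\section{Introduction}

\paragraph{Nonlinear physical priors.}
A prominent use of physics-informed learning is the reconstruction of a flow from scattered noisy measurements, inside a window where no boundary condition is available \citep{raissi2019,raissi2020}.
The statistical value of such a prior was recently quantified by \citet{doumeche2026}.
For classes of elliptic and hyperbolic operators with constant coefficients, he found the minimax risk over functions of $d$ variables with smoothness $s$ and residual at most $\delta$.
For nonlinear and parabolic equations he obtained a lower bound only.
Whether nonlinear or misspecified constraints accelerate learning is also asked by \citet{brogat2026}.
This paper addresses the following question: \emph{how much is gained, in the worst case, from knowing that the target nearly solves a nonlinear evolution equation such as Navier--Stokes?}

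The linear theory suggests that an exact equation is worth one variable, that is,
\begin{equation}
\text{minimax risk}\approx n^{-2s/(2s+d-1)},
\label{eq:guess}
\end{equation}
because a solution is described by its initial and boundary values.
We confirm \eqref{eq:guess} for smooth solutions, uniformly in the viscosity, and disprove it for rough ones.
In a flow of H\"older regularity $s<1$, an eddy of size $1/K$ has velocity $K^{-s}$ and turns over $K^{1-s}$ times per unit of time.
We show that the equation predicts this scale for one turnover time, and that it may do no better.
The flow then has $K^{d-1}K^{1-s}=K^{d-s}$ degrees of freedom at resolution $1/K$.

\paragraph{Contributions.}
\begin{itemize}
\item \textbf{An upper bound at every regularity} (Theorem~\ref{thm:upper}).
One bound covers the three families of equations, all modeling errors and all viscosities $\nu\in[0,1]$.
It requires neither small data nor uniqueness of solutions, and the estimator does not use $\delta$.
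\item \textbf{Rates for smooth solutions} (Theorem~\ref{thm:smooth}).
On Sobolev balls the bound is minimax, with constants independent of $n$, $\delta$ and $\nu$, up to a logarithm in the exact-physics term.
\item \textbf{Rates for rough flows} (Theorem~\ref{thm:rough}).
For the Euler equations the dimension is $d-\min(s,1)$.
In the plane, we obtain the minimax exponent for every $s>0$ and every $\delta$ that is a power of $n$.
In space, we obtain it for every $\delta\geq0$ and every $s\notin[1/3,1)$.
\item \textbf{Degrees of freedom} (Theorem~\ref{thm:entropy}).
The upper bounds come from an estimate of the space-time metric entropy of the set of approximate solutions.
\end{itemize}

\paragraph{Related work.}
The closest work is \citet{doumeche2026}.
We adopt its formulation of the problem, and we borrow its Whitney decomposition argument, its boundary-layer test functions and its selection lemma.
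Error and generalization bounds for neural approximations of Navier--Stokes \citep{deryck2024,andre2026} concern particular methods for solving the equation.
\citet{konen2025} prove optimality results for the periodic planar Navier--Stokes equations with exact dynamics and fixed viscosity, where parametric rates become possible; unknown boundary data exclude such rates here.
\citet{bonito2026} study optimal recovery for the linear Stokes system with incomplete boundary information.
Following a suggestion of Lax, the metric entropy of solutions \emph{at a fixed time} has been estimated for one-dimensional conservation laws and for Hamilton--Jacobi equations \citep{delellis2005,ancona2015,ancona2016}.
The fractional dimension found here appears only when the whole history is counted.

Our upper bound combines the idea of determining modes \citep{foias1967}, the commutator estimate of \citet{cet1994}, and the usual passage from entropy to risk \citep{yang1999}.
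The time scale $K^{s-1}$ goes back to Kolmogorov's theory \citep{frisch1995}, and \citet{isett2023} established its role in the regularity of H\"older Euler flows.
Our lower bounds use the potential flows of \citet{serrin1962}, the localized steady flow of \citet{gavrilov2019}, and results of convex integration \citep{isettoh2016,bdsv2019}, the latter building on \citet{isett2018}.
In the plane we use instead the dynamics of two rings of vortices \citep{aref1982}, with an expansion in the core size in the spirit of \citet{gallay2011} and \citet{davila2020}.

\section{Nonlinear physics-informed regression setting}
\label{sec:setting}

\paragraph{Regression model.}
Let $D\geq1$ be the space dimension, $d=D+1$ and $\Omega=(0,1)^d$, with points $y=(t,x)$.
The data are $Y_i=u^\star(X_i)+\varepsilon_i$ for $i\leq n$, where $n\geq4$ and $u^\star:\Omega\to\R^m$.
The $X_i$ are uniform on $\Omega$, the $\varepsilon_i$ have law $\mathcal N(0,\sigma^2I_m)$, and all are independent.
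We write $\|\cdot\|$ for the $L^2$ norm and $\nabla_y$ for the space-time gradient.
The operators $\nabla$, $\Delta$, $\dv$ and $(\curl w)_{ij}=\partial_iw_j-\partial_jw_i$ act on $x$, and repeated indices $k$ are summed from $1$ to $D$.

\paragraph{Physical models.}
We consider three families, each with its residual $\Res(u)\in[0,\infty]$.
Derivatives are distributional.
\begin{itemize}
\item[(NS)] \emph{Incompressible fluids.}
Here $m=D\in\{2,3\}$ and $\nu\in[0,1]$; the case $\nu=0$ is the Euler system.
If $\dv u=0$,
\[
\Res(u)=\min\big\{\|g\|:\ \curl\big(\partial_tu+\dv(u\otimes u)-\nu\Delta u-g\big)=0\text{ in }\Omega\big\},
\]
and $\Res(u)=\infty$ otherwise.
This is the norm of the unmodeled force for the best choice of pressure.
\item[(CL)] \emph{Conservation laws.}
Here $\nu=0$, $u$ takes values in a fixed compact convex neighborhood of $0$, and $\Res(u)=\|\partial_tu+\partial_kF^k(u)\|$.
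On that neighborhood the fluxes are smooth, and there is a smooth positive definite matrix $S(u)$ such that every $S(u)(F^k)'(u)$ is symmetric.
This covers all systems with a uniformly convex entropy, such as gas dynamics and shallow water away from vacuum, with $u$ measured from a constant state.
\item[(HJ)] \emph{Scalar equations.}
Here $m=1$, $\nu\in[0,1]$ and $\Res(u)=\|\partial_tu-\nu\Delta u+H(y,u,\nabla u)\|$, where $H(y,u,p)$ is smooth, and $H$ and $\nabla_pH$ vanish at $(u,p)=(0,0)$.
Examples are the Burgers, Allen--Cahn and Kardar--Parisi--Zhang equations.
\end{itemize}

\paragraph{Smoothness.}
Let $H^s$ be the Sobolev space, and let $C^s$ be the space of functions whose derivatives of order $\lceil s\rceil-1$ are H\"older of exponent $s+1-\lceil s\rceil\in(0,1]$.
Both refer to all $d$ variables.
For a fixed $\rho>0$, set
\[
\F_H(\delta)=\{u:\|u\|_{H^s(\Omega)}\leq\rho,\ \Res(u)\leq\delta\},\qquad
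\F_C(\delta)=\{u:\|u\|_{C^s(\Omega)}\leq\rho,\ \Res(u)\leq\delta\}.
\]
The symbol $\F(\delta)$ denotes either class, under the corresponding assumption:
\begin{itemize}
\item[(A1)] for $\F_H$, $s>1+d/2$ in cases (NS) and (CL), and $s>2+d/2$ in case (HJ);
\item[(A2)] for $\F_C$, the model is (NS) or (CL), and $s>0$ is arbitrary.
\end{itemize}
We put $\ell(x)=\log(2+x)$ under (A1) and $\ell(x)=1$ under (A2).

\paragraph{Minimax risk.}
Let $\M_n(\F)=\inf_{\hat u}\sup_{u^\star\in\F}\EE\|\hat u-u^\star\|^2$ and $\gamma(s,q)=2s/(2s+q)$.
Without an equation, the risk is of order $n^{-\gamma(s,d)}$.
Constants $c,C>0$ may depend on $d,s,\rho,\sigma$ and on the fluxes or on $H$, but never on $n$, $\delta$ or $\nu$.

\section{An upper bound at every regularity and viscosity}
\label{sec:upper}

Define
\[
d_s=d-\min(s,1),\qquad
\Phi(K,J,\nu)=\min(K,J)\,\min\big(K,\sqrt{J/\nu}\big)^D,
\]
with $\sqrt{J/0}=\infty$.
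Informally, $\Phi$ counts the modes of frequency at most $K$ on which $\partial_t-\nu\Delta$ has size at most $J$.
For $\delta>0$, let $r_n(\delta,\nu)=\epsilon^2$, where $\epsilon$ is the unique positive solution of
\begin{equation}
n\epsilon^2=\Phi(\epsilon^{-1/s},\delta/\epsilon,\nu),
\label{eq:balance}
\end{equation}
and let $r_n(0,\nu)=0$.
Since $\Phi$ is a minimum of four monomials,
\begin{equation}
r_n(\delta,\nu)=\min\bigg\{n^{-\frac{2s}{2s+d}},\
\Big(\frac\delta n\Big)^{\frac{2s}{3s+D}},\
\Big(\frac{(\delta/\nu)^{D/2}}n\Big)^{\frac{4s}{(4+D)s+2}},\
\Big(\frac{\delta(\delta/\nu)^{D/2}}n\Big)^{\frac4{6+D}}\bigg\},
\label{eq:rn}
\end{equation}
where the last two terms are dropped if $\nu=0$.

\begin{theorem}[Upper bound]
\label{thm:upper}
Assume (A1) or (A2).
There is an estimator $\hat u_n$, which does not depend on $\delta$, such that, for all $\delta\geq0$,
\[
\sup_{u^\star\in\F(\delta)}\EE\|\hat u_n-u^\star\|^2
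\leq C\Big(\frac{\ell(n)}n\Big)^{\gamma(s,d_s)}+C\,r_n(\delta,\nu).
\]
\end{theorem}

Each of these equations therefore removes at least $\min(s,1)$ dimensions.
Under (A2) the target may be a weak solution without a single derivative.
The estimator is a least-squares fit over a finite net, followed by validation.
The proof applies unchanged to a bounded design density and sub-Gaussian noise.

\section{Minimax rates over nonlinear PDE classes}
\label{sec:rates}

\subsection{Smooth solutions}

\begin{theorem}[Smooth solutions]
\label{thm:smooth}
Assume (A1).
Let $\delta\geq0$ in cases (NS) and (CL), and $\delta\geq n^{-s/(2s+D)}$ in case (HJ).
Then
\[
c\,n^{-\gamma(s,d-1)}+c\,r_n(\delta,\nu)\leq\M_n(\F_H(\delta))
\leq C\Big(\frac{\log n}n\Big)^{\gamma(s,d-1)}+C\,r_n(\delta,\nu).
\]
\end{theorem}

The condition in case (HJ) only excludes values of $\delta$ for which $r_n\leq n^{-\gamma(s,d-1)}$, so the whole range in which the upper bound varies is covered.
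At $\nu=0$, the formula coincides with the rate of \citet{doumeche2026} for constant-coefficient transport.
In general, the prior is worth at most a constant factor exactly when
\[
\delta\gtrsim n^{-(s-1)/(2s+d)}+\nu\,n^{-(s-2)/(2s+d)}.
\]
Viscosity thus makes the prior more tolerant of modeling error, but it does not improve the exponent under exact physics.

\subsection{Rough Euler flows}

\begin{theorem}[Euler equations]
\label{thm:rough}
Consider (NS) with $\nu=0$, let $s>0$ and $\delta\geq0$, and set
\[
R_n=n^{-2s/(2s+d_s)}+\min\big\{n^{-2s/(2s+d)},(\delta/n)^{2s/(3s+D)}\big\}.
\]
Then $\M_n(\F_C(\delta))\leq CR_n$, and the following lower bounds hold for all $\vartheta,\tau>0$.
\begin{itemize}
\item[(a)] $\M_n(\F_C(\delta))\geq cR_n$ if $s\geq1$, or if $\delta\geq n^{(1-2s)/(s+d)}$, or if $D=3$ and $s<1/5$.
\item[(b)] $\M_n(\F_C(\delta))\geq c_\vartheta\,n^{-\vartheta}R_n$ if $D=3$ and $s<1/3$.
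\item[(c)] $\M_n(\F_C(\delta))\geq c_{\vartheta,\tau}\,n^{-\vartheta}R_n$ if $D=2$, $s<1$ and $\delta\geq n^{-\tau}$.
\end{itemize}
\end{theorem}

For exact three-dimensional flows with $s<1/3$, the risk is $n^{-2s/(4+s)+o(1)}$.
As $s$ approaches the Kolmogorov--Onsager value $1/3$, the exponent tends to $2/13$.
It would be $1/7$ without physics and $2/11$ according to \eqref{eq:guess}.
The flows used in (c) have bounded vorticity, so the fractional dimension is not specific to convex integration.

Roughness also changes the effect of a fixed modeling error.
When the smoothness exceeds the order of the equation, a fixed $\delta>0$ eventually cancels the gain \citep{doumeche2026}.
Here it leaves a polynomial gain for every $s<1$, and it does not affect the order of $R_n$ when $s\leq1/2$.
The rates are collected in Table~\ref{tab:rates}.

\begin{table}[t]
\centering
\caption{The minimax rate is $n^{-2s/(2s+q)}+r_n(\delta,\nu)$, up to the factor in the last column.}
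\label{tab:rates}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Model & Class and conditions & $q$ & Gap\\
\midrule
Navier--Stokes, $\nu\in[0,1]$ & $H^s$, $s>1+d/2$ & $d-1$ & logarithmic\\
Conservation laws & $H^s$, $s>1+d/2$ & $d-1$ & logarithmic\\
Scalar equations, $\nu\in[0,1]$ & $H^s$, $s>2+d/2$, $\delta\geq n^{-s/(2s+D)}$ & $d-1$ & logarithmic\\
Euler & $C^s$, $s\geq1$ & $d-1$ & constant\\
Euler, $D=3$ & $C^s$, $s<1/3$ & $4-s$ & $n^{o(1)}$\\
Euler, $D=2$ & $C^s$, $s<1$, $\delta\geq n^{-\tau}$ & $3-s$ & $n^{o(1)}$\\
\bottomrule
\end{tabular}
\end{table}

Without a time derivative, a nonlinear equation may give no gain at all, even when it holds exactly.

\begin{prop}[Steady flows]
\label{prop:steady}
Let $D\in\{2,3\}$ and $s>0$.
For regression on $(0,1)^D$, the minimax risk over the exact steady Euler flows in a ball of $C^s$ has the order $n^{-\gamma(s,D)}$ of the risk over the whole ball.
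\end{prop}

\subsection{The entropy of the set of approximate solutions}

Let $\mathcal N(\epsilon,\delta)$ be the least number of $L^2(\Omega)$ balls of radius $\epsilon$, with centers in $\F(\delta)$, that cover $\F(\delta)$.

\begin{theorem}[Degrees of freedom]
\label{thm:entropy}
Under (A1) or (A2), for all $\epsilon\in(0,1]$ and $\delta\geq0$,
\[
\log\mathcal N(\epsilon,\delta)\leq C\epsilon^{-d_s/s}\ell(1/\epsilon)+C\,\Phi(\epsilon^{-1/s},\delta/\epsilon,\nu).
\]
\end{theorem}

For instance, three-dimensional Navier--Stokes solutions bounded in $C^{1/3}$ can be encoded to accuracy $K^{-1/3}$ with $CK^{11/3}$ bits, at every viscosity.
At the dissipation scale $K=\nu^{-3/4}$ this is $C\nu^{-11/4}$.
It agrees with the heuristic count of $\nu^{-9/4}$ spatial modes over $\nu^{-1/2}$ Kolmogorov times \citep{frisch1995}.

\section{Conclusion}

For the equations studied here, the prior is worth one variable when the solution is smooth, and \eqref{eq:rn} gives the cost of modeling error at each viscosity.
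For rough Euler flows it is worth only $s$ variables, in the ranges of Theorem~\ref{thm:rough}.
We have not proved optimality when $D=3$, $1/3\leq s<1$ and $\delta<n^{(1-2s)/(s+d)}$, nor when $D=2$, $s<1$ and $\delta$ is smaller than every power of $n$.
Lower bounds on H\"older balls are given for the Euler equations only.
We do not know whether the logarithm in Theorem~\ref{thm:smooth} is necessary.
Finally, our estimator is not computationally efficient, and attaining these rates by a practical method remains open.

\appendix

\section{Lower bounds}
\label{app:lower}

\subsection{Notation and testing lemma}

In this appendix $\kappa\in(0,1]$ is a sufficiently small constant, and $\chi\in C_c^\infty((0,1))$ is nonzero with values in $[0,1]$.
For $D\in\{2,3\}$, we fix a nonzero divergence-free $V\in C_c^\infty((0,1)^D;\R^D)$ such that $V\cdot\nabla V$ is the gradient of a function in $C_c^\infty((0,1)^D)$.
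Any compactly supported circular flow will do if $D=2$.
For $D=3$, the existence of $V$ is the theorem of \citet{gavrilov2019}.
We often use that the Euler equations are invariant under $u\mapsto\alpha u(\alpha\lambda t,\lambda x)$, and that solutions with disjoint supports can be added.

\begin{lem}[Testing]
\label{lem:fano}
There are $c_0,c>0$, depending only on $\sigma$, with the following property.
Let $N\geq1$, and let $u_\omega\in\F$, $\omega\in\{0,1\}^N$, satisfy $n\|u_\omega\|^2\leq c_0N$.
If $\|u_\omega-u_{\omega'}\|\geq\mathsf d$ whenever $\omega$ and $\omega'$ differ in at least $N/8$ coordinates, then $\M_n(\F)\geq c\,\mathsf d^2$.
\end{lem}
\begin{proof}
The Kullback--Leibler divergence between two sample laws is $n\|u_\omega-u_{\omega'}\|^2/(2\sigma^2)\leq2c_0N/\sigma^2$.
For $N\geq8$, apply the Varshamov--Gilbert bound and the many-hypotheses bound of \citet[Lemma~2.9 and Theorem~2.5]{tsybakov2009}.
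For $N<8$, apply the two-point bound \citep[Theorem~2.2]{tsybakov2009}.
\end{proof}

\subsection{Smooth testing families}

\begin{lem}[The term of dimension $d-1$]
\label{lem:exact}
We have $\M_n(\F(\delta))\geq cn^{-\gamma(s,D)}$ in the setting of Theorem~\ref{thm:smooth}, and for the Euler class $\F_C(\delta)$ with any $s>0$ and $\delta\geq0$.
\end{lem}
\begin{proof}
Let $K=\lceil n^{1/(2s+D)}\rceil$ and $N=K^D$.
In each case we construct $u_\omega\in\F(\delta)$ with $\|u_\omega\|\leq C\kappa K^{-s}$ and $\mathsf d\geq c\kappa K^{-s}$.
Since $nK^{-2s}\leq N$, Lemma~\ref{lem:fano} then concludes.
By interpolation, the smoothness constraint holds for small $\kappa$ as soon as the norms of orders $j\in\{0,\lceil s\rceil\}$ are at most $C\kappa K^{j-s}$.

\emph{Euler, H\"older class.}
Take the steady solutions $u_\omega=\kappa K^{-s}\sum_l\omega_lV(Kx-l)$, where $l\in\{0,\ldots,K-1\}^D$.

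\emph{(NS) and (HJ), Sobolev class.}
Single out one coordinate $y_*$ of $y$ and call the others $y'$.
For $\xi\in\{1,\ldots,K\}^D$, consider
\[
\psi_\xi=\mathrm{Re}\big(e_\xi\exp(2\pi i\xi\cdot y'-\lambda_\xi y_*)\big),\qquad |\lambda_\xi|\leq CK,
\]
with $e_\xi\in\mathbb C^m$ normalized so that $\|\psi_\xi\|=1$.
Integrating first in $y'$ shows that, for each multi-index $\alpha$, the functions $\partial^\alpha\psi_\xi$ are orthogonal and have norm at most $CK^{|\alpha|}$.
Hence $u_\omega=\kappa K^{-s-D/2}\sum_\xi\omega_\xi\psi_\xi$ has the required norms and separation, and it remains to bound its residual.

For (NS), take $y_*=x_1$ and $\xi=(j,k)$ with $j$ dual to $t$.
Let $\lambda_\xi=2\pi|k|$, and let $e_\xi$ be proportional to $(-|k|,ik)$.
Then $u_\omega$ is the gradient of a function that is harmonic in $x$.
Every term of the equation is a gradient, so $\Res(u_\omega)=0$ for all $\nu$.

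For (HJ) with $\nu K\leq1$, take $y_*=t$ and $\lambda_\xi=4\pi^2\nu|\xi|^2$.
If $\nu K>1$, take $y_*=x_1$ and $\lambda_\xi^2=4\pi^2|k|^2+2\pi ij/\nu$.
In both cases $|\lambda_\xi|\leq CK$ and $(\partial_t-\nu\Delta)u_\omega=0$.
On bounded sets $|H(y,u,p)|\leq C(|u|+|p|^2)$.
The Gagliardo--Nirenberg inequality and (A1) give
\begin{equation}
\big\||\nabla w|^2\big\|\leq C\|w\|\,\|w\|_{W^{2,\infty}}\leq C\|w\|\,\|w\|_{H^s}.
\label{eq:GN}
\end{equation}
Thus $\Res(u_\omega)\leq C\kappa K^{-s}\leq\delta$.

\emph{(CL).}
Solve the equation on $\R^D/\Z^D$ with data $u_\omega(0)=\kappa K^{-s-D/2}\sum_\xi\omega_\xi\,e\cos(2\pi\xi\cdot x)$, where $e$ is a unit vector.
The data have $H^j$ norm at most $C\kappa K^{j-s}$.
In particular they are small in $H^s$, and $s>1+D/2$.
By the local theory of symmetrizable systems \citep[Sections~5.1--5.2]{taylor1991}, the solution is smooth on $[0,1]$ and satisfies $\|u_\omega(t)\|_{H^j}\leq C\|u_\omega(0)\|_{H^j}$ for $j\in\{0,s,\lceil s\rceil\}$.
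By the equation, a space-time derivative of order $j\geq1$ is a sum of terms $G(u)[\partial^{\alpha_1}u,\ldots,\partial^{\alpha_i}u]$ with spatial derivatives of total order $j$.
Moser's product inequality therefore gives $\|u_\omega\|_{H^{\lceil s\rceil}(\Omega)}\leq C\kappa K^{\lceil s\rceil-s}$.
The solutions are uniformly Lipschitz, so the $L^2$ energy estimate for a difference, applied backward in time, gives
$\|u_\omega(0)-u_{\omega'}(0)\|\leq C\|u_\omega(t)-u_{\omega'}(t)\|$.
This proves the separation.
\end{proof}

\begin{lem}[The residual term]
\label{lem:residual}
In the cases of Lemma~\ref{lem:exact}, $\M_n(\F(\delta))\geq c\,r_n(\delta,\nu)$.
\end{lem}
\begin{proof}
Assume $\delta>0$.
Let $\epsilon\leq1$ solve \eqref{eq:balance}, and set $K=\epsilon^{-1/s}$ and $J=\delta/\epsilon$.
If $J<1$, then $n\epsilon^2\leq K^D$, so $\epsilon^2\leq n^{-\gamma(s,D)}$ and Lemma~\ref{lem:exact} suffices.
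Otherwise let $J_1=\lceil\min(K,J)\rceil$, $M=\lceil\min(K,\sqrt{J/\nu})\rceil$ and $N=J_1M^D\geq n\epsilon^2$.

For (NS), set
\[
u_\omega=\kappa\epsilon\sum_{0\leq j<J_1}\ \sum_{l\in\{0,\ldots,M-1\}^D}\omega_{j,l}\,\chi(J_1t-j)\,V(Mx-l).
\]
The nonlinear term is a gradient, so $\Res(u_\omega)\leq C\kappa\epsilon(J_1+\nu M^2)\leq C\kappa\delta$.
For (HJ), replace $V$ by a scalar bump.
By \eqref{eq:GN}, the term $H$ adds at most $C\kappa\epsilon\leq C\kappa\delta$.

For (CL), let $(\lambda_\xi,e_\xi)$ be a real eigenvalue and a unit eigenvector of $\xi_k(F^k)'(0)$, which exist by symmetrizability.
Set
\[
u_\omega=\kappa\epsilon M^{-D/2}\sum_{0\leq j<J_1}\ \sum_{\xi\in\{1,\ldots,M\}^D}\omega_{j,\xi}\,\chi(J_1t-j)\,e_\xi\cos\big(2\pi(\xi\cdot x-\lambda_\xi t)\big).
\]
The plane waves solve the equation linearized at $0$, so $\Res(u_\omega)\leq C\kappa\epsilon J_1+C\|u_\omega\|\,\|\nabla u_\omega\|_{L^\infty}\leq C\kappa\delta$.

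In all three cases the $N$ summands are orthogonal, as are their derivatives, and each has squared norm of order $\kappa^2\epsilon^2/N$.
Derivatives of $u_\omega$ of order $j$ are bounded by $C\kappa\epsilon K^j$ in $L^2$, and also in $L^\infty$ in case (NS).
Hence $u_\omega\in\F(\delta)$ for small $\kappa$, and Lemma~\ref{lem:fano} applies with $\mathsf d=c\kappa\epsilon$.
\end{proof}

\subsection{Rough exact solutions in three dimensions}

\begin{lem}[Tiling]
\label{lem:tiling}
For the Euler equations with $D=3$ and $s<1/5$, $\M_n(\F_C(0))\geq cn^{-2s/(4+s)}$ for large $n$.
\end{lem}
\begin{proof}
\citet{isettoh2016} construct a nonzero weak solution $W\in C^s(\R\times\R^3)$ with compact support in space-time.
After scaling and translation, its support lies in $(0,1)^4$.
Let $\lambda=\lceil n^{1/(4+s)}\rceil$, $\alpha=\kappa\lambda^{-s}$ and $u_\omega=\alpha\sum_{j,l}\omega_{j,l}W(\alpha\lambda t-j,\lambda x-l)$, where $0\leq j<\lfloor\alpha\lambda\rfloor$ and $l\in\{0,\ldots,\lambda-1\}^3$.
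These are exact solutions of $C^s$ norm at most $C\kappa$.
The number of summands is $N\asymp\kappa\lambda^{4-s}$, and $n\|u_\omega\|^2\leq Cn\alpha^2\leq C\kappa N$.
Lemma~\ref{lem:fano} applies with $\mathsf d=c\alpha$.
\end{proof}

To reach $1/3$ we use the following result.
A \emph{subsolution} is a smooth solution on $[0,1]\times\R^3/\Z^3$ of $\partial_tv+\dv(v\otimes v)+\nabla p=\dv R$, $\dv v=0$, with $R$ symmetric and trace-free and $p$ of mean zero.
We write $\|v\|_0$ for the supremum norm and $\|v\|_1=\|v\|_0+\|\nabla v\|_0$.

\begin{prop}[{\citealp[Proposition~2.1]{bdsv2019}}]
\label{prop:bdsv}
There is a universal constant $M_0$ with the following property.
Let $0<\beta<1/3$ and $1<b<(1-\beta)/(2\beta)$.
Let $\alpha>0$ be small enough in terms of $\beta,b$, let $a$ be large enough in terms of $\beta,b,\alpha$, and put $\lambda_q=2\pi\lceil a^{b^q}\rceil$.
Let $e(t)$ be smooth and positive with $|e'|\leq1$.
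If a subsolution satisfies
\begin{equation}
\begin{gathered}
\|R_q\|_0\leq\lambda_{q+1}^{-2\beta}\lambda_q^{-3\alpha},\qquad
\|v_q\|_1\leq M_0\lambda_q^{1-\beta},\qquad
\|v_q\|_0\leq1-\lambda_q^{-\beta},\\
\lambda_{q+1}^{-2\beta}\lambda_q^{-\alpha}\leq e(t)-\int|v_q|^2dx\leq\lambda_{q+1}^{-2\beta},
\end{gathered}
\label{eq:bdsv}
\end{equation}
then there is a subsolution satisfying \eqref{eq:bdsv} at rank $q+1$, with
$\|v_{q+1}-v_q\|_0+\lambda_{q+1}^{-1}\|v_{q+1}-v_q\|_1\leq M_0\lambda_{q+1}^{-\beta}$.
\end{prop}

\begin{lem}[Up to the Onsager exponent]
\label{lem:onsager}
For the Euler equations with $D=3$ and $s<1/3$, and every $\vartheta>0$, $\M_n(\F_C(0))\geq n^{-2s/(4+s)-\vartheta}$ for large $n$.
\end{lem}
\begin{proof}
Fix $s<s'<\beta<1/3$, and $b,\alpha$ as in Proposition~\ref{prop:bdsv}; constants may depend on them.
We take $a=\lambda$, a large integer, and start the iteration from many well-separated subsolutions.

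\emph{Building blocks.}
Let $V_0$ be a copy of $V$ with small support, let $\mathbf e$ be the first basis vector, and let $W=V_0-V_0(\cdot-h\mathbf e)$, with $h$ small but such that the two supports are disjoint.
Then $W$ is a steady solution.
Moreover $W=\partial_1U$, where $U=\int_0^hV_0(\cdot-r\mathbf e)\,dr$ is divergence-free and compactly supported.
Hence $W=\dv(U\otimes\mathbf e+\mathbf e\otimes U)$.
Let $W'$ be a translate of $W$ with disjoint support, all these fields being supported in $(0,1)^3$.

\emph{Subsolutions.}
Let $A=\kappa\lambda^{-\beta}$, $J=\lfloor\lambda^{1+\beta-2\beta b-3\alpha}\rfloor$, $\phi_l(t)=\sum_{0\leq j<J}\omega_{j,l}\chi(Jt-j)$ and
\[
v_{0,\omega}=A\sum_{l\in\{0,\ldots,\lambda-1\}^3}\big(\cos\phi_l(t)\,W(\lambda x-l)+\sin\phi_l(t)\,W'(\lambda x-l)\big).
\]
The nonlinear term is the gradient of a periodic function, and $\partial_tv_{0,\omega}$ is the divergence of a symmetric tensor bounded by $CAJ/\lambda$.
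Moving the trace into the pressure gives a subsolution with $\|R_0\|_0\leq C\kappa\lambda^{-2\beta b-3\alpha}$ and $\|v_{0,\omega}\|_1\leq C\kappa\lambda^{1-\beta}$.
Its energy is constant in time, so we can take $e=\int|v_{0,\omega}|^2dx+\lambda_1^{-2\beta}$.
Then \eqref{eq:bdsv} holds at $q=0$ for small $\kappa$.

\emph{Solutions.}
The iterates converge uniformly to a weak solution $u_\omega$.
By summation and interpolation,
\[
\|u_\omega-v_{0,\omega}\|_0\leq C\lambda^{-\beta b}=o(A),\qquad
\sup_t\|u_\omega(t)\|_{C^{s'}}\leq\eta:=C\lambda^{s'-\beta}=o(1).
\]
Let $u^h$ be the spatial mollification of $u_\omega$ at scale $h\leq1$.
Then $\|u_\omega-u^h\|_0\leq C\eta h^s$.
Since the Leray projector is bounded on $C^{s'-s}$, the equation gives $\|\partial_tu^h\|_0\leq C\eta^2h^{s-1}$.
Taking $h=|t-t'|$ shows that $\|u_\omega\|_{C^s(\Omega)}\leq C\eta\leq\rho$.

There are $N=J\lambda^3$ bits, and each differing bit contributes at least $cA^2/N$ to $\|v_{0,\omega}-v_{0,\omega'}\|^2$.
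Lemma~\ref{lem:fano} therefore applies with $\mathsf d=cA$ when $\lambda^{4+3\beta-2\beta b-3\alpha}$ is a large enough multiple of $n$.
It gives the bound $cn^{-2\beta/(4+3\beta-2\beta b-3\alpha)}$.
Choosing $\beta$ close to $s$, $b$ close to $1$ and $\alpha$ close to $0$ proves the lemma.
\end{proof}

\subsection{Small vortex patches to all orders}

Identify $\R^2$ with $\mathbb C$, and let $z=(z_1,\ldots,z_{2k})$ be a configuration of distinct points.
For a small smooth real function $\phi$ on the circle with mean zero, the set $\Sigma[\phi]=\{re^{i\theta}:0\leq r<\sqrt{1+\phi(\theta)}\}$ has area $\pi$.
For small $a>0$, consider the patches $z_j+a\Sigma[\phi_j]$, with boundaries $\Gamma_j(\theta)=z_j+a\sqrt{1+\phi_j(\theta)}\,e^{i\theta}$.
Their vorticity, stream function and velocity are
\[
\zeta=2a^{-2}\sum_j\mathbf 1_{z_j+a\Sigma[\phi_j]},\qquad
\psi=\frac1{2\pi}\log|\cdot|*\zeta,\qquad
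v=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi).
\]
If $z$ and the $\phi_j$ depend on time, the divergence theorem gives, for smooth $\eta(x)$,
\begin{equation}
\begin{gathered}
\langle\partial_t\zeta+\dv(\zeta v),\eta\rangle=2a^{-2}\sum_j\int_0^{2\pi}E_j\,\eta(\Gamma_j)\,d\theta,\\
E_j=\frac{a^2}2\partial_t\phi_j+\partial_\theta\Big[a\,\mathrm{Im}\big(\overline{\dot z_j}\sqrt{1+\phi_j}\,e^{i\theta}\big)+\psi(\Gamma_j)\Big].
\end{gathered}
\label{eq:mismatch}
\end{equation}
Indeed, $E_j\,d\theta$ is the outward flux of $\partial_t\Gamma_j-v$ through the boundary.
Note that $E_j$ has mean zero.

\begin{lem}[Slow dynamics]
\label{lem:slow}
For every integer $p\geq1$ there are $X(z,a)=\sum_{l=0}^{p-1}a^lX^{(l)}(z)$ and $\phi_j(z,a,\theta)=\sum_{l=1}^pa^l\phi_j^{(l)}(z,\theta)$, smooth in $(z,\theta)$, with the following properties.
\begin{itemize}
\item[(i)] If $z(t)$ stays in a compact set of configurations and $|\dot z-X(z,a)|\leq a^p$, then $|E_j|\leq Ca^{p+1}$ for small $a$, with $C$ depending on $k$, $p$ and that set.
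\item[(ii)] $X_j^{(0)}=i\sum_{j'\neq j}(\bar z_j-\bar z_{j'})^{-1}$.
\item[(iii)] $X$ and the patches are equivariant under rotations and relabelings, and $X(\bar z,a)=-\overline{X(z,a)}$.
\end{itemize}
\end{lem}
\begin{proof}
With $\Gamma=\sqrt{1+\phi}\,e^{i\theta}$, let $\Psi[\phi](\theta)=\pi^{-1}\int_{\Sigma[\phi]}\log|\Gamma(\theta)-x|\,dx$.
Then $\psi(\Gamma_j)=\log a+\Psi[\phi_j]+I_j$, where
\[
I_j=\frac1\pi\sum_{j'\neq j}\int_{\Sigma[\phi_{j'}]}\log\big|z_j-z_{j'}+a(\sqrt{1+\phi_j}\,e^{i\theta}-x)\big|\,dx.
\]
Suppose that the shapes depend smoothly on finitely many parameters.
Then $\partial_\theta I_j$ is $a$ times a smooth function of $a$, $z$, $\theta$ and these parameters.
The function $\Psi[\phi]$ is smooth too.
To see this, write
\[
\Psi[\phi](\theta)=\frac1{2\pi}\int_0^{2\pi}\Big(\log|\Gamma(\theta')-\Gamma(\theta)|-\frac12\Big)\,
\mathrm{Im}\Big(\overline{(\Gamma(\theta')-\Gamma(\theta))}\,\Gamma'(\theta')\Big)d\theta',
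\]
and note that the logarithm is the sum of a smooth function and of the fixed convolution kernel $\log|e^{i(\theta'-\theta)}-1|$.
The derivative of $\Psi$ at $0$ has one contribution from moving the evaluation point and one from moving the boundary:
\[
\Psi'\phi=\frac\phi2+\frac1{2\pi}\int_0^{2\pi}\log|e^{i\theta}-e^{i\theta'}|\,\phi(\theta')\,d\theta'.
\]
It multiplies the Fourier mode $q\neq0$ by $\frac12(1-1/|q|)$.

Substitute $\dot z=X$, so that $\partial_t\phi_j$ is the derivative of $\phi_j$ along $X$, and expand $E_j$ in powers of $a$.
The constant term vanishes.
For $1\leq l\leq p$, the coefficient of $a^l$ is
\[
\partial_\theta\Big[\Psi'\phi_j^{(l)}+\mathrm{Im}\big(\overline{X_j^{(l-1)}}e^{i\theta}\big)\Big]+G_j^{(l)}(z,\theta),
\]
where $G_j^{(l)}$ is smooth, has mean zero, and involves only the $\phi^{(l')}$ and $X^{(l'-1)}$ with $l'<l$.
We set this coefficient to zero.
The modes $\pm1$ determine $X_j^{(l-1)}$, and the other modes determine a unique smooth $\phi_j^{(l)}$ containing only modes $|q|\geq2$.
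Taylor's formula then gives $|E_j|\leq Ca^{p+1}$.
As $E_j$ is affine in $\dot z$ with slope $O(a)$, (i) follows.
For $l=1$, $G_j^{(1)}=\partial_\theta\,\mathrm{Re}\sum_{j'\neq j}e^{i\theta}/(z_j-z_{j'})$, which gives (ii).
The equations $E_j=0$ are invariant under rotations, under relabelings, and under complex conjugation combined with $t\mapsto-t$.
Uniqueness at each order gives (iii).
\end{proof}

\subsection{A vortex switch in two dimensions}

The next lemma stores one free bit per time window, at the cost of a force smaller than any given power of $a$.
The bit decides whether neighboring vortices of an unstable polygon exchange places.

\begin{lem}[Vortex switch]
\label{lem:switch}
Fix $s\in(0,1)$ and an integer $p\geq1$; constants may depend on both.
For small $a$ and every $\omega\in\{0,1\}^{\Z}$ there is a divergence-free field $v_\omega$ on $\R\times\R^2$, vanishing for $|x|\geq1/a$, such that:
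\begin{itemize}
\item[(i)] $\|v_\omega\|_{C^s(\R\times\R^2)}\leq Ca^{-2}$;
\item[(ii)] $\curl(\partial_tv_\omega+\dv(v_\omega\otimes v_\omega)-g_\omega)=0$, where $g_\omega$ vanishes for $|x|\geq1/a$ and $\|g_\omega(t)\|\leq Ca^{p-1}$;
\item[(iii)] if $\omega_j\neq\omega'_j$, then $\int_{j/a}^{(j+1)/a}\|v_\omega(t)-v_{\omega'}(t)\|^2dt\geq c$.
\end{itemize}
\end{lem}
\begin{proof}
Fix a large integer $k\geq p$, and let $X$ be given by Lemma~\ref{lem:slow}.

\emph{Reduction.}
Consider the configurations made of the points $e^{2\pi il/k}Z_1$ and $e^{2\pi il/k}Z_2$, $0\leq l<k$.
By Lemma~\ref{lem:slow}(iii), they are preserved by $\dot z=X(z,a)$.
Moreover, the variables $q=(I,\mu,\varphi)$ defined by $I=|Z_1|^2+|Z_2|^2$ and $Z_1/Z_2=e^{\mu+i\varphi}$ obey a closed system.
This system is invariant under $\varphi\mapsto\varphi+2\pi/k$ and under $(t,\varphi)\mapsto(-t,-\varphi)$.
The point $q_*=(2,0,\pi/k)$ is a regular $2k$-gon on the unit circle.
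At such a polygon, equivariance gives $X=\varpi z$ for some $\varpi\in\mathbb C$, and the conjugation symmetry gives $\varpi=-\bar\varpi$.
Hence the polygon rotates rigidly, and $q_*$ is an equilibrium for every $a$.

\emph{The orbit at $a=0$.}
By Lemma~\ref{lem:slow}(ii), $\dot Z_j=i\,\partial\mathsf H/\partial\bar Z_j$, where
\[
\mathsf H=(k-1)\log|Z_1Z_2|+2\log|Z_1^k-Z_2^k|=(2k-1)\log I+\log h(\mu,\varphi)+\text{const}
\]
and $h=(\cosh k\mu-\cos k\varphi)/\cosh^{2k-1}\mu$.
It follows that
\[
\dot I=0,\qquad
\dot\mu=-\frac{2\cosh^2\mu}I\,\partial_\varphi\log h,\qquad
\dot\varphi=\frac{2\cosh^2\mu}I\,\partial_\mu\log h.
\]
Write $h-2=(f(\mu)-\cos k\varphi)/\cosh^{2k-1}\mu$, where $f(\mu)=\cosh k\mu-2\cosh^{2k-1}\mu$.
We have $f(0)=-1$ and $f'(0)=0$.
As $k\to\infty$, $f(r/k)\to\cosh r-2$ with two derivatives, uniformly on $[0,2]$.
For large $k$, therefore, $f''>0$ on $[0,2/k]$, and $f(\mu_1)=1$ for some $\mu_1\in(0,2/k)$.
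Thus $(0,\pi/k)$ is a nondegenerate saddle of $h$, and the linearization at $q_*$ has one negative, one zero and one positive eigenvalue.
On the arc $\{k\varphi=\arccos f(\mu),\ 0<\mu\leq\mu_1\}$ we have $h=2$ and $\partial_\mu h>0$, so $\dot\varphi>0$.
This arc, with $I=2$, is an orbit that leaves the plane $\{\varphi=0\}$ transversally and converges exponentially to $q_*$.

\emph{The orbit for $a>0$.}
The local strong stable manifold of $q_*$ depends continuously on $a$, with a uniform rate of attraction \citep[Section~5]{hps1977}.
By transversality, for small $a$ there is an orbit $q_a(t)$, $t\geq0$, close to the previous one, with $\varphi(0)=0$ and $|q_a(t)-q_*|\leq Ce^{-ct}$.
Multiply $q_a-q_*$ by a smooth cutoff in $at$ that equals $1$ for $t\leq1/(4a)$ and $0$ for $t\geq1/(3a)$.
Extend the result to $t<0$ by the symmetry $(t,\varphi)\mapsto(-t,-\varphi)$.
We obtain a smooth path from $(2,0,-\pi/k)$ to $(2,0,\pi/k)$ that solves the reduced system up to $Ce^{-c/a}$.

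On the window $[j/a,(j+1)/a]$, stay at the current equilibrium if $\omega_j=0$.
If $\omega_j=1$, follow this path, centered in the window and shifted by the appropriate multiple of $2\pi/k$ in $\varphi$.
Recover $\arg Z_2$ by integrating its own equation, whose right-hand side depends only on $(q,a)$.
The resulting $z(t)$ stays in a fixed compact set of configurations, with $|z_j|\leq3/2$, and satisfies $|\dot z-X|\leq a^p$.
Let $\zeta,\psi,v$ be the associated fields.

\emph{Localization.}
The vorticity is invariant under rotation by $2\pi/k$, so its complex moments of orders $1,\ldots,k-1$ vanish.
Expanding the logarithm for $|x|\geq4$ gives $\psi=2k\log|x|+\tilde\psi$, with $|\partial_t^i\nabla^j\tilde\psi|\leq C|x|^{-k-j}$ for $i\leq1$ and $j\leq3$.
Let $\chi_a(x)=\chi_1(a|x|)$ be a smooth cutoff equal to $1$ for $|x|\leq1/(2a)$ and to $0$ for $|x|\geq1/a$.
Define $v_\omega=v$ for $|x|\leq4$, and
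\[
v_\omega=2k\,\chi_a\,\frac{x^\perp}{|x|^2}+\nabla^\perp(\chi_a\tilde\psi)\qquad\text{for }|x|\geq4.
\]
The first term is a circular flow, hence a steady solution.
Consequently $e=\curl(\partial_tv_\omega+\dv(v_\omega\otimes v_\omega))$ is the sum of the measure in \eqref{eq:mismatch} and of a function $e_1$ supported in $\{1/(2a)\leq|x|\leq1/a\}$, with $|e_1|\leq Ca^{k+2}$.
The function $e_1(t)$ has mean zero, because $e$ is the curl of a compactly supported field and each $E_j$ has mean zero.

\emph{Proof of (ii).}
The trace and Poincar\'e inequalities on a patch bound $\int|\eta(\Gamma_j)-\bar\eta_j|\,d\theta$ by $C\|\nabla\eta\|_{L^2(\text{patch})}$, where $\bar\eta_j$ is the mean of $\eta$ on the patch.
This bound is scale invariant in the plane.
With Lemma~\ref{lem:slow}(i), and Poincar\'e's inequality on the disc of radius $1/a$ for $e_1$, we get
\[
|\langle e(t),\eta\rangle|\leq C(a^{p-1}+a^k)\|\nabla\eta\|_{L^2(|x|<1/a)}.
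\]
The Riesz representative of minimal norm gives $g_\omega(t)$, measurably in $t$.

\emph{Proof of (i).}
For $|x|\geq4$ the field and its first derivatives are bounded, so it suffices to treat $v$.
The vorticity has bounded support and is bounded by $2a^{-2}$, so the Biot--Savart law gives $\|v(t)\|_{C^s}\leq Ca^{-2}$.
The boundaries move at bounded speed.
For $\tau=|t-t'|\leq1$, the difference $\zeta(t)-\zeta(t')$ is therefore supported within distance $C\tau$ of $2k$ nearly circular curves.
This set meets each disc of radius $r$ in an area at most $Cr\min(r,\tau)$.
Summing the Biot--Savart integral over dyadic annuli gives $|v(t)-v(t')|\leq Ca^{-2}\tau\log(2/\tau)\leq Ca^{-2}\tau^s$.

\emph{Proof of (iii).}
Suppose $\omega_j=1$ and $\omega'_j=0$.
During the window, all centers for $\omega'$ lie on the unit circle.
During an interval of length $c$, a center for $\omega$ stays near the circle of radius $(2/(1+e^{-2\mu_1}))^{1/2}>1$.
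Fix a nonnegative $\eta\in C_c^\infty(\{|x|<4\})$ equal to $1$ near the second circle and to $0$ near the first.
On that interval, $2\pi\leq\langle\curl(v_\omega-v_{\omega'}),\eta\rangle\leq\|\nabla\eta\|\,\|v_\omega(t)-v_{\omega'}(t)\|$.
\end{proof}

\begin{lem}[Arrays of switches]
\label{lem:planar}
For the Euler equations with $D=2$ and $s<1$, and all $\vartheta,\tau>0$, $\M_n(\F_C(n^{-\tau}))\geq n^{-2s/(3+s)-\vartheta}$ for large $n$.
\end{lem}
\begin{proof}
Fix $0<\beta<(1-s)/3$ and an integer $p$ with $p\beta>1+4\tau$.
For large $\lambda$, let $a=\lambda^{-\beta}$ and $\alpha=\kappa a^2\lambda^{-s}$.
Place in $(0,1)^2$ a number of order $(a\lambda)^2$ of disjoint closed discs of radius $1/(a\lambda)$, with centers $x_l$, and set
\[
u_\omega(t,x)=\alpha\sum_lv_{\omega^l}\big(\alpha\lambda t,\lambda(x-x_l)\big).
\]
In each sequence $\omega^l$, the bits of index $0\leq j<\lfloor a\alpha\lambda\rfloor$ are free and the others are zero.
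By Lemma~\ref{lem:switch}(i), $\|u_\omega\|_{C^s}\leq C\kappa\leq\rho$, which fixes $\kappa$, and $\|u_\omega\|\leq C\lambda^{-s}$.
There are $N\asymp a^5\lambda^{3-s}$ free bits.
Hence $n\|u_\omega\|^2\leq c_0N$ for $\lambda=Cn^{1/(3+s-5\beta)}$, and then $\lambda\geq n^{1/4}$.

The force is $\alpha^2\lambda\sum_lg_{\omega^l}(\alpha\lambda t,\lambda(x-x_l))$, so $\Res(u_\omega)\leq C\lambda a^p\leq n^{-\tau}$ for large $n$.
By Lemma~\ref{lem:switch}(iii), each differing bit contributes at least $c\alpha\lambda^{-3}$ to the squared distance.
Thus $\mathsf d^2\geq cN\alpha\lambda^{-3}\geq c\lambda^{-2s-7\beta}$, and Lemma~\ref{lem:fano} gives the bound $cn^{-(2s+7\beta)/(3+s-5\beta)}$.
Choosing $\beta$ small proves the lemma.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:smooth} and~\ref{thm:rough} and of Proposition~\ref{prop:steady}}

\begin{proof}
The upper bounds of both theorems are instances of Theorem~\ref{thm:upper}, proved in Appendix~\ref{app:upper}.
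Lemmas~\ref{lem:exact} and~\ref{lem:residual} give the lower bound of Theorem~\ref{thm:smooth}, and that of Theorem~\ref{thm:rough} for $s\geq1$.

Let $s<1$, so that $R_n=n^{-2s/(s+d)}+r_n(\delta,0)$.
Lemma~\ref{lem:residual} accounts for the second term, which is the larger one when $\delta\geq n^{(1-2s)/(s+d)}$.
In the other cases the first term is given by Lemmas~\ref{lem:tiling}, \ref{lem:onsager} and~\ref{lem:planar}, since $\F_C(\delta)$ increases with $\delta$.
The finitely many values of $n$ that these lemmas leave out are covered by Lemma~\ref{lem:exact}, after decreasing the constant.

For Proposition~\ref{prop:steady}, the first family in the proof of Lemma~\ref{lem:exact} consists of steady solutions, and Lemma~\ref{lem:fano} holds equally on $(0,1)^D$.
The matching upper bound is the classical rate on a H\"older ball.
\end{proof}

\section{Entropy bounds}
\label{app:entropy}

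\subsection{Linearized equations}

Let $L=\partial_t+B^k\partial_k-\nu\Delta$, with $\nu\geq0$ and matrix coefficients $B^k(y)$.
For $J\geq1$, we say that $L$ is \emph{$J$-regular} if there is a symmetric matrix field $S\geq C_0^{-1}I$ such that:
all $SB^k$ are symmetric; $S$ and the $B^k$ are bounded by $C_0$ and are $C_0J$-Lipschitz in $y$; and $S=I$ when $\nu>0$.
Constants below may depend on $C_0$.
We consider two kinds of equations for a pair $(w,g)\in H^1\times L^2$:
\begin{itemize}
\item[(E1)] $Lw=g$;
\item[(E2)] $\dv w=0$ and $\curl(Lw-g)=0$, where $B^k=b_kI$ with scalar $b_k$, and $S=I$.
\end{itemize}

We use two commutator estimates on $\T=(\R/2\pi\Z)^D$.
Let $P_R$ be the Fourier multiplier $\chi_*(\xi/R)$, where $\chi_*$ is smooth and radial, and equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$.
Friedrichs' lemma states that, uniformly in $R\geq1$,
\begin{equation}
\|[P_R,b\,\partial_k]z\|\leq C\|b\|_{W^{1,\infty}}\|z\|.
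\label{eq:friedrichs}
\end{equation}
The theorem of Calder\'on and Coifman--Meyer \citep[Section~3.6]{taylor1991} states that, for a fixed pseudodifferential operator $T$ with symbol in $S^1_{1,0}$,
\begin{equation}
\|[T,b]z\|\leq C_T\|b\|_{W^{1,\infty}}\|z\|.
\label{eq:calderon}
\end{equation}

\subsection{Local determining functionals}

Let $Q_0=(-1,1)^d$ and $Q_0^*=(-2,2)^d$.

\begin{lem}[Local count]
\label{lem:local}
Let $K,J\geq1$, $\nu\geq0$ and $\eta>0$, and let $L$ be $J$-regular on $Q_0^*$.
For each of (E1) and (E2), there are at most $C_\eta(K+\Phi(K,J,\nu))$ continuous linear functionals on $H^1(Q_0^*)$ with the following property.
If $(w,g)$ solves the equation on $Q_0^*$ and the functionals vanish at $w$, then
\[
\|w\|_{L^2(Q_0)}\leq\eta E,\qquad\text{where }E=\|w\|+K^{-1}\|\nabla_yw\|+J^{-1}\|g\|,
\]
the norms in $E$ being taken on $Q_0^*$.
\end{lem}
\begin{proof}
Let $A\geq1$ be a parameter; constants written $C$ do not depend on it.
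View $(-2,2)^D$ as a subset of $\T$.
Extend $S$ and the $B^k$ by composing with a fixed Lipschitz retraction of $\T$ onto $[-2,2]^D$.
Let $\chi\in C_c^\infty(Q_0^*)$ be the product of a function of $t$ and a function of $x$, with $\chi=1$ on $Q_0$.

\emph{Localization.}
We construct $z\in H^1((-2,2)\times\T)$, linear in $w$ and vanishing near $t=\pm2$, such that
\begin{equation}
\|z\|+K^{-1}\|\nabla_yz\|\leq CE,\qquad Lz=G_0+\nu G_1,\qquad \|G_0\|\leq CJE,\qquad\|G_1\|_{L^2_tH^{-1}_x}\leq CE.
\label{eq:z}
\end{equation}
For (E1), take $z=\chi w$, $G_0=\chi g+(\partial_t\chi+B^k\partial_k\chi)w$ and $G_1=-2\nabla\chi\cdot\nabla w-w\Delta\chi$.

For (E2), we take the curl before cutting off, which eliminates the pressure.
Let $T_i=(1-\Delta)^{-1/2}\chi\,\partial_i$, an operator of order zero.
Let $W=\tilde\chi w$, where $\tilde\chi\in C_c^\infty(Q_0^*)$ equals $1$ near the support of $\chi$, and set
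\[
z_{ij}=T_iW_j-T_jW_i=(1-\Delta)^{-1/2}\big(\chi(\curl w)_{ij}\big).
\]
The first bound in \eqref{eq:z} is immediate.
With $g$ extended by zero, the equation gives $Lz_{ij}=T_ig_j-T_jg_i+[L,T_i]W_j-[L,T_j]W_i$.
The commutators $[\partial_t,T_i]$ and $[\Delta,T_i]$ have orders zero and one.
Moreover,
\[
[b_k\partial_k,T_i]W=b_k[\partial_k,T_i]W+[b_k,T_i\partial_k]W+T_i\big((\partial_kb_k)W\big)
\]
has norm at most $CJ\|W\|$ by \eqref{eq:calderon}.
This proves \eqref{eq:z}.

\emph{Recovering $w$.}
We claim that, after imposing at most $C_AK$ linear conditions,
\begin{equation}
\|\chi w\|\leq C\|z\|+CE/A.
\label{eq:recover}
\end{equation}
Only (E2) needs an argument.
The fields $\dv(\chi w)$ and $\curl(\chi w)-(1-\Delta)^{1/2}z$ are bounded pointwise by $C|w|$.
By the identity $|\xi|^2|U|^2=|\xi\cdot U|^2+\sum_{i<j}|\xi_iU_j-\xi_jU_i|^2$, the part of $\chi w$ with spatial frequencies $|\xi|\geq A$ satisfies \eqref{eq:recover}.
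Regard $\chi w$ as $4$-periodic in $t$, and require that its Fourier coefficients with $|\xi|<A$ and time frequency at most $AK$ vanish.
The part with $|\xi|<A$ then has norm at most $C\|\partial_t(\chi w)\|/(AK)\leq CE/A$.

\emph{High frequencies.}
Let $M=A\min\{K,1+\sqrt{J/\nu}\}$.
We show that $\|z-P_Mz\|\leq CE/A$.
If $M=AK$, this follows from the gradient bound in \eqref{eq:z}.
Otherwise $\nu>0$, so the $B^k$ are symmetric.
For $R=2^jM$ with $j\geq0$, the function $z_R=(P_{2R}-P_R)z$ has frequencies $R\leq|\xi|\leq4R$.
By \eqref{eq:friedrichs} and \eqref{eq:z}, $\|Lz_R\|\leq C(J+\nu R)E$.
Integration in space and time gives
\[
\nu R^2\|z_R\|^2\leq\nu\|\nabla z_R\|^2=\int z_R\cdot Lz_R+\frac12\int(\partial_kB^k)z_R\cdot z_R\leq C(J+\nu R)E\,\|z_R\|.
\]
Summing over $R$ yields $\|z-P_Mz\|\leq C\big(J/(\nu M^2)+1/M\big)E\leq CE/A$.

\emph{Low frequencies.}
Let $Z=P_Mz$ and $J_1=J+\nu M$, so that $\|LZ\|\leq CJ_1E$.
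At each time, $Z$ lies in a fixed space of dimension at most $CM^D$.
If $J_1>K$, require that the Fourier coefficients of $Z$ with time frequency at most $AK$ vanish; then $\|Z\|\leq CE/A$.
If $J_1\leq K$, require $Z(t_j)=0$ on a grid of $[-2,2]$ of step $1/(AJ_1)$ starting at $-2$.
The viscous term has a favorable sign, so
\[
\frac d{dt}\int_\T SZ\cdot Z\,dx\leq CJ\|Z(t)\|^2+C\|Z(t)\|\,\|LZ(t)\|.
\]
The step is at most $1/J$, so Gr\"onwall's lemma gives $\|Z(t)\|\leq C\int_{t_j}^t\|LZ(t')\|\,dt'$ on $[t_j,t_{j+1}]$.
By the Cauchy--Schwarz inequality, $\|Z\|\leq C\|LZ\|/(AJ_1)\leq CE/A$.

\emph{Conclusion.}
The last step uses at most $C_A\min(K,J_1)M^D$ conditions.
If $\nu\geq J$, then $M\leq2A$ and this number is at most $C_AK$.
If $\nu<J$, then $M\leq2A\min(K,\sqrt{J/\nu})$ and $J_1\leq3AJ$, so it is at most $C_A\Phi(K,J,\nu)$.
By \eqref{eq:recover}, $\|\chi w\|\leq CE/A$, and we choose $A$ large.
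\end{proof}

\subsection{Whitney decomposition}

Fix $K\geq1$ and $\beta\geq0$.
Let $h_0$ be the largest dyadic number not exceeding $\frac18K^{-1/(1+\beta)}$, and let $\Omega_0=\{y\in\Omega:\dist(y,\partial\Omega)>h_0\}$.
For dyadic $h\in[h_0,1/8]$, the shell $\{2h\leq\dist(y,\partial\Omega)<4h\}$ is, up to a null set, a union of at most $Ch^{-D}$ dyadic cubes of side $h$.
We call these cubes \emph{interior}.
Their concentric doubles $Q^*$ lie in $\Omega_0$ and have bounded overlap.
The remaining layer is a union of at most $Ch_0^{-D}$ \emph{boundary} cubes of side $h_0$, for which we put $Q^*=Q$.
To a cube of side $h_Q$ we assign the resolution
\[
K_Q=h_Q^\beta/h_0^{1+\beta}\asymp Kh_Q^\beta,\qquad\text{so that }K_Qh_Q\geq1\text{ and }K_Q\leq CK.
\]
Taking $\beta>0$ lowers the resolution near the boundary, which will remove the logarithm on H\"older balls.

\begin{lem}[Global count]
\label{lem:global}
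Let $J\geq1$ and $\eta>0$, let $L$ be $J$-regular on $\Omega_0$, and fix (E1) or (E2).
There is a linear space $\mathcal V\subset L^2(\Omega)$ with
\[
\dim\mathcal V\leq C_{\eta,\beta}\big(K^D\log(2+K)+\Phi(K,J,\nu)\big)
\]
such that every $(w,g)\in H^1(\Omega)\times L^2(\Omega_0)$ solving the equation on $\Omega_0$ satisfies
\[
\dist(w,\mathcal V)^2\leq\eta^2\mathcal E(w,g),\qquad
\mathcal E(w,g)=\|w\|^2+\sum_QK_Q^{-2}\|\nabla_yw\|^2_{L^2(Q^*)}+J^{-2}\|g\|^2.
\]
If $\beta>0$, the logarithm can be omitted.
\end{lem}
\begin{proof}
Map an interior cube of side $h$ onto $Q_0$.
The viscosity becomes $2\nu/h$, the right-hand side is multiplied by $h/2$, and the operator becomes $(1+Jh)$-regular.
Apply Lemma~\ref{lem:local} with parameters $K_Qh$ and $1+Jh$, and with a small constant $\eta'$.
Distinguishing $Jh\leq1$ from $Jh>1$, we see that it uses at most $C_{\eta'}((K_Qh)^D+h^d\Phi(K,J,\nu))$ functionals.
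When they vanish,
\[
\|w\|^2_{L^2(Q)}\leq C\eta'^2\big(\|w\|^2_{L^2(Q^*)}+K_Q^{-2}\|\nabla_yw\|^2_{L^2(Q^*)}+J^{-2}\|g\|^2_{L^2(Q^*)}\big).
\]
On a boundary cube $K_Q=1/h_0$.
There we require that $w$ have mean zero on subcubes of side at most $\eta'h_0$.
This takes $C_{\eta'}$ functionals, and Poincar\'e's inequality gives the same bound without $g$.

The total number of functionals is at most $C_{\eta'}(K^D\sum_hh^{\beta D}+\Phi(K,J,\nu))$, the sum being over dyadic $h\in[h_0,1/8]$.
This is the announced dimension.
The solutions $(w,g)$ form a Hilbert space for the norm $\mathcal E^{1/2}$.
On the common kernel of the functionals, summing over cubes gives $\|w\|^2\leq C\eta'^2\mathcal E\leq\eta^2\mathcal E$.
Let $\mathcal V$ consist of the first components of the orthogonal complement of this kernel.
Decomposing $(w,g)$ orthogonally proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}

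\begin{proof}
Let $N(\epsilon)=\epsilon^{-d_s/s}\ell(1/\epsilon)+\Phi(\epsilon^{-1/s},\delta/\epsilon,\nu)$.
Fix $u_0\in\F(\delta)$ and $\epsilon\in(0,1]$.
We show that $\mathcal B=\{u\in\F(\delta):\|u-u_0\|\leq\epsilon\}$ can be covered by $e^{CN(\epsilon)}$ balls of radius $\epsilon/2$ centered in $\F(\delta)$.
Set
\[
K=C_1\epsilon^{-1/s},\qquad J=K^{1-\min(s,1)}+\delta/\epsilon,
\]
where $C_1\geq1$ is fixed below.
In each case we find a $J$-regular operator $L$ that depends on $u_0$ but not on $u$.
For each $u\in\mathcal B$, we find a solution $(w,g)$ on $\Omega_0$ such that
\begin{equation}
\|u-u_0-w\|\leq\epsilon/16,\qquad\mathcal E(w,g)\leq C\epsilon^2.
\label{eq:goal}
\end{equation}
The equation is (E2) for (NS), and (E1) for the other models.

\emph{Linearization when $s\geq1$.}
The class is bounded in $W^{1,\infty}$, and in $W^{2,\infty}$ for (HJ).
Let $w=u-u_0$ and subtract the two equations.
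For (NS), take $b=u_0$; the remainder is $w\cdot\nabla u$.
For (CL), take $B^k=(F^k)'(u_0)$ and $S=S(u_0)$; the remainder is $((F^k)'(u)-(F^k)'(u_0))\partial_ku$.
For (HJ), take $B^k=\partial_{p_k}H(y,u_0,\nabla u_0)$; the remainder is at most $C(|w|+|\nabla w|^2)$, and \eqref{eq:GN} applies.
In all cases $L$ is $1$-regular, and $\|g\|\leq2\delta+C\epsilon\leq CJ\epsilon$.

For the Sobolev class, take $\beta=0$.
Interpolation gives $\|\nabla_yw\|\leq C\epsilon^{1-1/s}\leq CK\epsilon$, and \eqref{eq:goal} follows.

For the H\"older class, take $\beta=1/(4s)$.
Split $Q^*$ into cubes of side comparable to $1/K_Q$, and compare $w$ on each of them with a Taylor polynomial.
Equivalence of norms on polynomials gives
$K_Q^{-2}\|\nabla_yw\|^2_{L^2(Q^*)}\leq C\|w\|^2_{L^2(Q^*)}+CK_Q^{-2s}|Q|$.
Since $\sum_QK_Q^{-2s}|Q|\leq CK^{-2s}\sum_hh^{1/2}\leq C\epsilon^2$, \eqref{eq:goal} follows again.

\emph{Linearization when $s<1$.}
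Take $\beta=0$, so that $h_0\asymp1/K$.
Extend $u$ to $\R^d$ by composing with the nearest-point projection onto $\overline\Omega$.
Let $\bar u=\varrho*u$, where $\varrho\geq0$ is a standard mollifier supported in the ball of radius $h_0$.
Then $\bar u$ takes values in the closed convex hull of the range of $u$, and
\[
\|u-\bar u\|_{L^\infty}\leq CK^{-s},\qquad\|\nabla_y\bar u\|_{L^\infty}\leq CK^{1-s}.
\]
Fix $C_1$ so that the first bound is at most $\epsilon/32$.
For a smooth flux $F$, including $F(u)=u\otimes u$, the identity $\int\partial_k\varrho=0$ gives
\begin{multline*}
\partial_k\big(\varrho*F(u)-F(\bar u)\big)(y)\\
=\int\partial_k\varrho(y-y')\big[F(u(y'))-F(\bar u(y))-F'(\bar u(y))(u(y')-\bar u(y))\big]dy'.
\end{multline*}
The right-hand side is at most $CK^{1-2s}$, as in \citet{cet1994}.
Mollification commutes with the linear terms, and with $\dv$ and $\curl$.
Hence $\bar u$ solves the nonlinear equation on $\Omega_0$ with residual at most $\delta+CK^{1-2s}$, and so does $\bar u_0$.

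Let $w=\bar u-\bar u_0$, and linearize at $\bar u_0$ as above.
The coefficients are $CK^{1-s}$-Lipschitz, so $L$ is $J$-regular.
Moreover $\|w\|\leq2\epsilon$, $\|\nabla_yw\|\leq CK^{1-s}\leq CK\epsilon$, and
\[
\|g\|\leq2\delta+CK^{1-2s}+CK^{1-s}\|w\|\leq CJ\epsilon.
\]
This proves \eqref{eq:goal}.

\emph{Covering.}
Apply Lemma~\ref{lem:global} with a small constant $\eta$.
We have $\Phi(K,J,\nu)\leq C(K^{d_s}+\Phi(K,\delta/\epsilon,\nu))$, and $K^D\log(2+K)\leq CK^{d_s}$ when $s<1$.
Thus $\dim\mathcal V\leq CN(\epsilon)$ in every case.
By \eqref{eq:goal}, $\mathcal B-u_0$ lies within distance $\epsilon/8$ of the ball of radius $2\epsilon$ of $\mathcal V$.
That ball is covered by $33^{\dim\mathcal V}$ balls of radius $\epsilon/8$, so the same number of balls of radius $\epsilon/4$ cover $\mathcal B$.
Moving their centers into $\mathcal B$ at most doubles the radius.
Therefore
\[
\log\mathcal N(\epsilon/2,\delta)\leq\log\mathcal N(\epsilon,\delta)+CN(\epsilon).
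\]
The smoothness ball is relatively compact in $L^2$, so $\mathcal N(1,\delta)\leq C$.
Finally, $N(2\epsilon)\leq2^{-c}N(\epsilon)$, because each monomial in $N$ is a positive power of $1/\epsilon$.
Summing over dyadic scales proves the theorem.
\end{proof}

\section{Upper bounds}
\label{app:upper}

We use the following standard fact, in the form proved by \citet[Lemma~D.1]{doumeche2026}.
Let a scalar target $f^\star$ and candidates $f_1,\ldots,f_N$, $N\geq2$, be bounded by $B$, the candidates being independent of a sample of size $n$.
Then the candidate with the least empirical squared error has risk at most
\begin{equation}
3\min_j\|f_j-f^\star\|^2+C(B^2+\sigma^2)\frac{\log N}n.
\label{eq:select}
\end{equation}
We apply it separately to each of the $m$ components.
Under (A1) or (A2), the smoothness ball is bounded in $L^\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Known $\delta$.}
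Let $\epsilon^2=\max\{(\ell(n)/n)^{\gamma(s,d_s)},r_n(\delta,\nu)\}\leq1$.
The right-hand side of \eqref{eq:balance} decreases with $\epsilon$, so Theorem~\ref{thm:entropy} gives $\log\mathcal N(\epsilon,\delta)\leq Cn\epsilon^2$.
By \eqref{eq:select}, least squares over a minimal $\epsilon$-net of $\F(\delta)$ has risk at most $C\epsilon^2$, even if only the first half of the sample is used.
The same holds for $\delta=\infty$, with $r_n=n^{-\gamma(s,d)}$, because the whole smoothness ball has entropy at most $C\epsilon^{-d/s}$.

\emph{Unknown $\delta$.}
Compute these estimators for every $\delta'$ in $\{2^j/n:0\leq j\leq\lceil2\log_2n\rceil\}\cup\{\infty\}$, and select among them on the second half of the sample.
By \eqref{eq:select}, this costs a factor $3$ and an additive term $C\log\log n/n\leq Cn^{-\gamma(s,d_s)}$.
Given $\delta$, let $\delta'$ be the smallest grid point with $\delta'\geq\delta$.
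If $\delta\leq1/n$, then $r_n(\delta',\nu)\leq n^{-4s/(3s+D)}\leq n^{-\gamma(s,d_s)}$.
If $1/n<\delta\leq n$, then $\delta'\leq2\delta$, and $r_n(\delta',\nu)\leq Cr_n(\delta,\nu)$ by \eqref{eq:rn}.
If $\delta>n$, then $\epsilon=n^{-s/(2s+d)}$ solves \eqref{eq:balance}, so $r_n(\delta,\nu)=r_n(\delta',\nu)=n^{-\gamma(s,d)}$.
In each case $\F(\delta)\subseteq\F(\delta')$, and the candidate indexed by $\delta'$ satisfies the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ancona et~al.(2015)]{ancona2015}
F.~Ancona, O.~Glass, and K.~T. Nguyen.
On compactness estimates for hyperbolic systems of conservation laws.
\emph{Annales de l'Institut Henri Poincar\'e C}, 32, 2015.

\bibitem[Ancona et~al.(2016)]{ancona2016}
F.~Ancona, P.~Cannarsa, and K.~T. Nguyen.
Quantitative compactness estimates for Hamilton--Jacobi equations.
\emph{Archive for Rational Mechanics and Analysis}, 219, 2016.

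\bibitem[Andre-Sloan et~al.(2026)]{andre2026}
S.~Andre-Sloan, D.~Kumar, A.~F. Frangi, and A.~Mukherjee.
Generalization bounds for physics-informed neural networks for the incompressible Navier--Stokes equations.
\emph{arXiv:2603.23072}, 2026.

\bibitem[Aref(1982)]{aref1982}
H.~Aref.
Point vortex motions with a center of symmetry.
\emph{Physics of Fluids}, 25:2183--2187, 1982.

\bibitem[Bonito and Guignard(2026)]{bonito2026}
A.~Bonito and D.~Guignard.
A near-optimal recovery algorithm for the Stokes equations with incomplete information on the boundary conditions.
\emph{arXiv:2604.28051}, 2026.

\bibitem[Brogat-Motte et~al.(2026)]{brogat2026}
L.~Brogat-Motte, J.~Bona-Pellissier, G.~Meanti, and L.~Rosasco.
Fast learning rates for physics-informed kernel methods.
\emph{arXiv:2609.18901}, 2026.

\bibitem[Buckmaster et~al.(2019)]{bdsv2019}
T.~Buckmaster, C.~De~Lellis, L.~Sz\'ekelyhidi~Jr., and V.~Vicol.
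Onsager's conjecture for admissible weak solutions.
\emph{Communications on Pure and Applied Mathematics}, 72:229--274, 2019.

\bibitem[Constantin et~al.(1994)]{cet1994}
P.~Constantin, W.~E, and E.~S. Titi.
Onsager's conjecture on the energy conservation for solutions of Euler's equation.
\emph{Communications in Mathematical Physics}, 165:207--209, 1994.

\bibitem[D\'avila et~al.(2020)]{davila2020}
J.~D\'avila, M.~del Pino, M.~Musso, and J.~Wei.
Gluing methods for vortex dynamics in Euler flows.
\emph{Archive for Rational Mechanics and Analysis}, 235:1467--1530, 2020.

\bibitem[De~Lellis and Golse(2005)]{delellis2005}
C.~De~Lellis and F.~Golse.
A quantitative compactness estimate for scalar conservation laws.
\emph{Communications on Pure and Applied Mathematics}, 58:989--998, 2005.

\bibitem[De~Ryck et~al.(2024)]{deryck2024}
T.~De~Ryck, A.~D. Jagtap, and S.~Mishra.
Error estimates for physics-informed neural networks approximating the Navier--Stokes equations.
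\emph{IMA Journal of Numerical Analysis}, 44:83--119, 2024.

\bibitem[Doum\`eche(2026)]{doumeche2026}
N.~Doum\`eche.
Minimax rates for imperfect physics-informed regression.
\emph{arXiv:2610.29532}, 2026.

\bibitem[Foias and Prodi(1967)]{foias1967}
C.~Foias and G.~Prodi.
Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2.
\emph{Rendiconti del Seminario Matematico della Universit\`a di Padova}, 39:1--34, 1967.

\bibitem[Frisch(1995)]{frisch1995}
U.~Frisch.
\emph{Turbulence: The Legacy of A.~N.~Kolmogorov}.
Cambridge University Press, 1995.

\bibitem[Gallay(2011)]{gallay2011}
T.~Gallay.
Interaction of vortices in weakly viscous planar flows.
\emph{Archive for Rational Mechanics and Analysis}, 200:445--490, 2011.

\bibitem[Gavrilov(2019)]{gavrilov2019}
A.~V. Gavrilov.
A steady Euler flow with compact support.
\emph{Geometric and Functional Analysis}, 29:190--197, 2019.

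\bibitem[Hirsch et~al.(1977)]{hps1977}
M.~W. Hirsch, C.~C. Pugh, and M.~Shub.
\emph{Invariant Manifolds}.
Lecture Notes in Mathematics 583. Springer, 1977.

\bibitem[Isett(2018)]{isett2018}
P.~Isett.
A proof of Onsager's conjecture.
\emph{Annals of Mathematics}, 188:871--963, 2018.

\bibitem[Isett(2023)]{isett2023}
P.~Isett.
Regularity in time along the coarse scale flow for the incompressible Euler equations.
\emph{Transactions of the American Mathematical Society}, 376, 2023.

\bibitem[Isett and Oh(2016)]{isettoh2016}
P.~Isett and S.-J. Oh.
On nonperiodic Euler flows with H\"older regularity.
\emph{Archive for Rational Mechanics and Analysis}, 221:725--804, 2016.

\bibitem[Konen and Nickl(2025)]{konen2025}
D.~Konen and R.~Nickl.
Data assimilation with the 2D Navier--Stokes equations: Optimal Gaussian asymptotics for the posterior measure.
\emph{arXiv:2507.18279}, 2025.

\bibitem[Raissi et~al.(2019)]{raissi2019}
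M.~Raissi, P.~Perdikaris, and G.~E. Karniadakis.
Physics-informed neural networks: A deep learning framework for solving forward and inverse problems involving nonlinear partial differential equations.
\emph{Journal of Computational Physics}, 378:686--707, 2019.

\bibitem[Raissi et~al.(2020)]{raissi2020}
M.~Raissi, A.~Yazdani, and G.~E. Karniadakis.
Hidden fluid mechanics: Learning velocity and pressure fields from flow visualizations.
\emph{Science}, 367:1026--1030, 2020.

\bibitem[Serrin(1962)]{serrin1962}
J.~Serrin.
On the interior regularity of weak solutions of the Navier--Stokes equations.
\emph{Archive for Rational Mechanics and Analysis}, 9:187--195, 1962.

\bibitem[Taylor(1991)]{taylor1991}
M.~E. Taylor.
\emph{Pseudodifferential Operators and Nonlinear PDE}.
Birkh\"auser, 1991.

\bibitem[Tsybakov(2009)]{tsybakov2009}
A.~B. Tsybakov.
\emph{Introduction to Nonparametric Estimation}.
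Springer, 2009.

\bibitem[Yang and Barron(1999)]{yang1999}
Y.~Yang and A.~Barron.
Information-theoretic determination of minimax rates of convergence.
\emph{The Annals of Statistics}, 27:1564--1599, 1999.

\end{thebibliography}
\end{document}
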